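# Exact Stability Transitions in 1-Dimensional Hamiltonian Lattices with Non-analytic Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the linear stability of two simple periodic orbits, SPO1 and SPO2, of the 1-Dimensional (1D) graphene-type and Hollomon lattices, for every admissible particle number $N$ and every energy. We prove that each orbit changes stability at most once, and we decide exactly when it does. If the nonlinear force has exponent $q$, the critical energy per particle behaves as $N^{2/(1-q)}$, with a prefactor that we find in closed form. The exponents $-1.72$, $2.68$, $5.58$ and $9.61$, obtained earlier from numerical fits, are thus replaced by $-2$, $3$, $5$ and $7$. We also obtain the exact escape energy of the graphene-type lattice. It tends to $1/6$, whereas both orbits become unstable at a total energy of order $1/N$.

## 1. Introduction

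The stability of nonlinear normal modes is a classical route to understanding the onset of chaos in Fermi–Pasta–Ulam–Tsingou (FPUT) lattices. The zone-boundary mode has been analyzed in detail [2, 3, 4]. For the modes SPO1 and SPO2 of the quartic chain, critical energies per particle proportional to $N^{-1}$ and $N^{-2}$ were reported in [5]. Chechin and coworkers split the variational equations of such modes into blocks of dimension at most three [6], and derived large-$N$ thresholds for hard and soft quartic chains [7]. Expansions in $1/N$ appear in [8]. Away from small amplitudes, SPO2 has been studied numerically. In the hard quartic chain it regains stability at high energy [6, 7], so uniqueness of the transition cannot be taken for granted.

Bountis *et al.* [1] extended this study to two non-analytic potentials, one of graphene type and one based on Hollomon's law of work-hardening. Their computations indicate that the SPOs destabilize with growing energy in the first lattice and stabilize in the second. They fitted power laws to the first transition and to upper estimates of the escape energy. We know of no later analytical treatment of these lattices.

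Here we prove that there are no further transitions, for any $N$, and we derive the asymptotic laws together with their constants. The exponents of $N$ in the energy per particle compare as follows.

| Threshold | Fitted in [1] | Proved here |
|---|---|---|
| Graphene, SPO1 and SPO2 | $-1.72$ | $-2$ |
| Hollomon $q=1/3$, SPO1 and SPO2 | $2.68$ | $3$ |
| Hollomon $q=3/5$, SPO1 | $5.58$ | $5$ |
| Hollomon $q=5/7$, SPO1 | $9.61$ | $7$ |
| Graphene, escape | $-1.176$ | $-1$ |

Our tools have several antecedents. Hill equations driven by a nonlinear oscillator are studied in [9, 10]. Counting Floquet multipliers by Morse indices goes back to Bott [11], and has been developed for reversible orbits in [12, 13]. The function $h$ below is familiar from the theory of period functions [14]. The main new steps are a monotonicity argument that makes the transition unique, and a comparison that excludes complex instabilities of SPO2 at finite amplitude.

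Section 2 introduces the models and computes the escape energy. Section 3 states the stability results and proves that the transition is unique. Section 4 derives the scaling laws, and Section 5 discusses them. The Floquet theory we need is collected in Appendix A.

## 2. Models and Methods

We consider $N$ unit masses with fixed ends, $x_0=x_{N+1}=0$, and

$$
\mathcal H=\sum_{j=1}^N\frac{\dot x_j^2}{2}+\sum_{j=0}^N V(x_{j+1}-x_j),\qquad V(r)=\frac{r^2}{2}+\frac{\sigma|r|^{q+1}}{q+1}. \tag{1}
$$

We write $f=V'$. The graphene-type lattice has $q=2$, $\sigma=-1$. The Hollomon lattice has $0<q<1$, $\sigma=1$. A lattice with elastic constant $K_0$ and nonlinear coefficient $C_0$ reduces to (1) when energies are measured in units of $K_0(K_0/|C_0|)^{2/(q-1)}$.

### 2.1. Graphene-type interactions

The escape energy $E_N^{\rm esc}$ is the level at which the energetically accessible region around the equilibrium becomes unbounded.

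**Theorem 1.** *For every $N\ge3$,*

$$
E_N^{\rm esc}=\frac{N(N+1)^3}{6(N^2+1)^2}. \tag{2}
$$

*Proof.* We use the potential-well argument of [15]. In terms of the bond elongations, which satisfy $\sum r_j=0$, the potential energy is $\Phi=\frac12\sum r_j^2-\frac13\sum|r_j|^3$. Along each ray it rises to a single maximum and then falls to $-\infty$. Hence $E_N^{\rm esc}$ is the smallest of these maxima, and it is attained at a critical point. Conversely, each nonzero critical point is the maximum on its ray, and has $\Phi=\frac16\sum r_j^2$. We therefore need the lowest nonzero critical value.

At a critical point all bonds carry the same tension $f(r_j)=T$, and by symmetry we may take $T\ge0$. If $T=0$, then $r_j\in\{0,\pm1\}$ and $\Phi\ge1/3$.

If $T>0$, each negative elongation equals $-d$, where $d>1$ and $d^2-d=T$. Two such bonds give $\Phi>1/3$, so suppose there is just one. The other $N$ elongations sum to $d$. Each equals $\rho$ or $1-\rho$, where $\rho-\rho^2=T$ and $0<\rho\le1/2$. Now $d=1+T/d<1+\rho$, while a bond equal to $1-\rho$ would force $d\ge1+(N-2)\rho$. Thus all equal $\rho$. Then $d=N\rho$, which gives $\rho=(N+1)/(N^2+1)$.

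This configuration is a critical point with the energy (2), and that energy is below $1/3$ for $N\ge3$. ∎

### 2.2. Hollomon-type interactions

Here $f$ is not Lipschitz at zero, so linearization needs justification. Along the orbits studied below, all bond elongations have only simple zeros.

For $r(t)$ in a small $C^1$ neighborhood of such an elongation, $|r|+|\dot r|$ is bounded away from zero. Hence $f'(r(\cdot))$ is bounded in $L^\nu$ for $1<\nu<1/(1-q)$. By Vitali's theorem it depends continuously on $r$ in $L^1$. The identity

$$
f(r+\tilde r)-f(r)=\tilde r\int_0^1f'(r+\theta\tilde r)\,d\theta
$$

then shows that $r\mapsto f(r)$ is continuously differentiable from $C^1$ to $L^1$.

The linearization of the twice-integrated equations of motion is the identity minus a Volterra operator. The implicit function theorem therefore gives nearby solutions that are $C^1$ in their initial data. They are unique, because the difference of two solutions locally obeys a linear equation with integrable coefficients.

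The return map is thus $C^1$, and its derivative is given by the usual variational equations. No smoothing of the force is needed. In particular, a multiplier outside the unit circle implies orbital instability in the nonlinear system.

## 3. Stability of Simple Periodic Orbits

The two orbits have the following displacement patterns.

1. **SPO1**, for odd $N\ge3$: $(x,0,-x,0,x,\dots)$.
2. **SPO2**, for $N=5,8,11,\dots$: $(x,-x,0,x,-x,\dots)$.

In both cases $x(t)$ solves

$$
\ddot x+F(x)=0,\qquad F(x)=\omega^2(x+\sigma\gamma x^q)\quad(x>0), \tag{3}
$$

with $F$ odd. For SPO1, $F=2f$, $\omega^2=2$ and $\gamma=1$. For SPO2, $F(x)=f(x)+f(2x)$, $\omega^2=3$ and $\gamma=(1+2^q)/3$. Both lattices are *soft*: $F/x$ decreases for $x>0$, so that $F/x>F'$.

The amplitude $A$ is arbitrary in the Hollomon lattice, and $A<1/\gamma$ in the graphene lattice. The energy increases with $A$. It equals $(N+1)V(A)$ for SPO1 and $(N+1)[2V(A)+V(2A)]/3$ for SPO2.

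The variational equations contain one block, $\ddot y+F'(x)y=0$, that describes displacements within the SPO family. We call the orbit *linearly stable* if all solutions of the other blocks are bounded. We call it *unstable* if it has a real multiplier greater than one. Put

$$
\delta=\sin\frac{\pi}{N+1},\qquad s_N=\sin\frac{3\pi}{2(N+1)}. \tag{4}
$$

**Theorem 2.** *Consider either SPO and any admissible $N$.*

*(a) In the graphene-type lattice there is an energy $E_N^c>0$ such that the orbit is linearly stable for $E<E_N^c$, and unstable at every higher energy at which it exists.*

*(b) In the Hollomon lattice, suppose that*

$$
\delta<\frac{1-q}{q}\ \ (\text{SPO1}),\qquad 2^{q+1}s_N^2<\frac{(1+2^q)^2(1+2^q-3q)(1-q)}{q^3}\ \ (\text{SPO2}). \tag{5}
$$

*Then there is an energy $E_N^c>0$ such that the orbit is unstable for all $E<E_N^c$ and linearly stable for all $E>E_N^c$. If the relevant inequality in (5) fails, the orbit is linearly stable at every energy.*

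**Theorem 3.** *For SPO$n$, $n=1,2$, in either lattice, with $q$ fixed and $N\to\infty$,*

$$
\frac{E_N^c}{N}=\frac n2\left(\frac{\pi}{c_n m N}\right)^{2/(q-1)}\bigl(1+O(N^{-1})\bigr), \tag{6}
$$

*where*

$$
m=\frac{2\,\Gamma(1+q/2)}{\sqrt\pi\,\Gamma((3+q)/2)},\qquad c_1=|1-q|,\qquad c_2^2=\frac{(1+2^q)(1+2^q-3q)(1-q)}{3}.
$$

*In particular, for the graphene-type lattice,*

$$
\frac{E_N^c}{N}\sim\frac{9\pi^4}{128N^2}\ \ (\text{SPO1}),\qquad \frac{E_N^c}{N}\sim\frac{27\pi^4}{320N^2}\ \ (\text{SPO2}). \tag{7}
$$

### 3.1. Reduction to a single eigenvalue

Choose the time origin so that $x$ rises from $0$ to $A$ on the quarter period $[0,\tau]$. Set $z=x/A$ and $\varepsilon=A^{q-1}$. The parameter $\varepsilon$ measures the strength of the nonlinearity in both lattices.

As in [6], the variational equations split into blocks $\ddot y+Ky=0$, where $K$ is symmetric, even in $t$ and $2\tau$-periodic. For SPO1 every bond has stiffness $f'(x)$, and the discrete sine transform gives

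$$
K=\lambda F',\qquad \lambda=1-\cos\frac{l\pi}{N+1},\qquad l=1,\dots,N. \tag{8}
$$

For SPO2 the stiffnesses repeat as $(a,b,a)$, with $a=f'(x)$ and $b=f'(2x)$, so $F'=a+2b$. Let $L=(N+1)/3$ and $\psi=l\pi/L$, and substitute

$$
\begin{aligned}
y_{3i}&=-\sqrt2\,w\sin i\psi,\\
y_{3i+1}&=v\sin(i+\tfrac12)\psi-u\cos(i+\tfrac12)\psi,\\
y_{3i+2}&=v\sin(i+\tfrac12)\psi+u\cos(i+\tfrac12)\psi .
\end{aligned}
$$

These are complete discrete sine and cosine expansions. The value $l=0$ gives the block of the SPO family, and $l=L$ gives $\ddot v+av=0$. For $0<l<L$, with $s=\sin(\psi/2)$ and $c=\cos(\psi/2)$, the vector $y=(u,v,w)$ has

$$
K=F'P+aJ,\qquad P=\operatorname{diag}(1,0,0),\qquad
J=\begin{pmatrix}0&0&\sqrt2s\\0&1&\sqrt2c\\ \sqrt2s&\sqrt2c&2\end{pmatrix}. \tag{9}
$$

Then $y^TKy=a(u+\sqrt2sw)^2+a(v+\sqrt2cw)^2+2bu^2$, and the eigenvalues $k$ of $K$ solve

$$
k(k-3a)(k-a-2b)=4a^2b\,s^2. \tag{10}
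$$

The *convex range* consists of the amplitudes for which all stiffnesses are positive on $0<t<\tau$. It contains every amplitude of the Hollomon lattice. For graphene it is $A\le1/2$ (SPO1) or $A\le1/4$ (SPO2). In this range SPO2 has $0<b<a$, so $a<F'<3a$ and $K>0$.

To each block we attach the form

$$
Q(y)=\int_0^\tau\bigl(|\dot y|^2-y^TKy\bigr)dt .
$$

We consider it on the spaces $X_0$ and $X_\tau$ of $H^1$ functions that vanish at $t=0$ and $t=\tau$, respectively. The *critical block* is the one with $\lambda=1+\delta$ (SPO1) or $s=s_N$ (SPO2). For this block define

$$
\ell(A)=\min_{0\ne y\in X_0}\frac{Q(y)}{\int_0^\tau|y|^2dt}.
$$

For the critical block we also have $F/x-K=M_0+\sigma x^{q-1}M_1$, with constant matrices

$$
\begin{aligned}
&M_0=-2\delta, && M_1=2(1-q-q\delta) &&(\text{SPO1}),\\
&M_0=3-3P-J, && M_1=3\gamma-q(3\gamma P+J) &&(\text{SPO2}).
\end{aligned}\tag{11}
$$

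Thus

$$
Q(y)=Q_0(y)+\int_0^\tau y^T\Bigl(\frac Fx-K\Bigr)y\,dt,\qquad Q_0(y)=\int_0^\tau\Bigl(|\dot y|^2-\frac Fx|y|^2\Bigr)dt. \tag{12}
$$

The function $x(t)$ is a positive ground state of $Q_0$. Hence $Q_0\ge0$ on $X_0$, with equality exactly for $y=x\xi$, $\xi$ constant.

For an integrable weight $p\ge0$, let $\alpha(p)$ and $\beta(p)$ be the lowest eigenvalues of $\ddot y+\lambda py=0$ on $X_\tau$ and $X_0$, respectively. The derivative vanishes at the free end. The positive eigenfunctions are concave, with $y_\alpha$ decreasing and $y_\beta$ increasing. Taking Wronskians with $\dot x$ and $x$ gives

$$
\int_0^A(F'-\alpha p)\,y_\alpha\,dx=0,\qquad \int_0^\tau(F-\beta xp)\,y_\beta\,dt=0. \tag{13}
$$

For SPO2 we shall verify the following condition throughout the convex range.

**(C)** *For each $0<s<1$ there are a weight $p>0$ and a constant symmetric matrix $K_*$ with $K\le pK_*$, such that the two largest eigenvalues of $K_*$ have sum at most $\alpha(p)+\beta(p)$.*

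**Proposition 4.**

*(i) If $\ell>0$, the SPO is unstable.*

*(ii) If $\ell<0$, $A$ is in the convex range, and (C) holds in the case of SPO2, then the SPO is linearly stable.*

*(iii) For small $\varepsilon$ we have $\ell<0$.*

*Proof.* (i) By Lemma A2, it suffices to show that $Q$ takes a negative value on $X_\tau$. For SPO1, $Q(\dot x)=(1-\lambda)\int\ddot x^2dt<0$ whenever $\lambda>1$. For SPO2 and any $s>0$, the function $(\dot x,0,0)$ has $Q=0$ but violates the third equation of the block. It is therefore not a minimizer, and $Q$ takes negative values.

(ii) For SPO1 take $p=F'$. By (13), $\alpha=1<\beta$, and $\ell<0$ means $1+\delta>\beta$. Every $\lambda\ne1$ in (8) then lies in $(0,1)$ or in $(\beta,2)$. The first interval is the interior of the first stability band. The second lies inside the second band, which by Lemma A1 extends beyond $1+\beta>2$.

For SPO2, (13) and $a<F'<F/x$ give $\alpha(a),\beta(a)>1$. So the scalar block for $v$ lies inside its first band.

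For the other blocks, fix $w\in X_0$ and minimize $Q$ over $u,v\in X_0$. The result is

$$
\int_0^\tau(\dot w^2-2aw^2)\,dt-2s^2G[F']-2(1-s^2)G[a],
$$

where $G[p]=\sup_{u\in X_0}\int_0^\tau(2awu-\dot u^2+pu^2)\,dt$. Both suprema are finite by (12), and $G[F']\ge G[a]$. The result is therefore nonincreasing in $s$. Since $s_N$ is the smallest value of $s$, every three-dimensional block takes a negative value on $X_0$. It does so on $X_\tau$ by the proof of (i), and Lemma A3 applies.

(iii) By (10) and (11), $M_0$ has a negative eigenvalue. Insert $y=x\xi$ into (12), with $\xi$ the corresponding eigenvector. ∎

To follow $\ell$ as the amplitude changes, set

$$
U(x)=\int_0^xF,\qquad h=\frac{2UF'}{F^2},\qquad \hat K=\frac{2UK}{F^2}.
$$

**Lemma 5.** *Suppose that $\ell(A)=0$ in the convex range. The minimizer $y$ can be chosen with positive, increasing components, and $d\ell/dA$ has the sign of*

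$$
D=-\int_0^\tau\bigl[h_x\,\dot x\,(y\cdot\dot y)+F\,y^T\hat K_x\,y\bigr]dt. \tag{14}
$$

*Proof.* The entries of $K$ are nonnegative and couple all components. By the Perron–Frobenius argument, the lowest eigenvalue is simple and has a positive eigenfunction. Then $\ddot y=-Ky\le0$ and $\dot y(\tau)=0$ give $\dot y\ge0$.

Define $\varphi\in[0,\pi/2]$ by $U(x)=U(A)\sin^2\varphi$. Then $\dot\varphi=g:=F/\sqrt{2U}$, and

$$
Q=\int_0^{\pi/2}g\,\bigl(|y_\varphi|^2-y^T\hat Ky\bigr)d\varphi .
$$

At fixed $\varphi$, differentiation with respect to $\ln\sqrt{U(A)}$ acts as $(2U/F)\partial_x$, and it sends $g$ to $(h-1)g$. The functions $h$, $\hat K$ and $(2U/F)\hat K_x$ are bounded, as (15) below shows. So $Q$ and $\int|y|^2dt$ are $C^1$ families of forms on a fixed Hilbert space.

By first-order perturbation theory, the derivative of $\ell$ is a positive multiple of

$$
\int_0^\tau(h-1)\bigl(|\dot y|^2-y^TKy\bigr)dt-\int_0^\tau F\,y^T\hat K_xy\,dt .
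$$

Since $y$ is a solution, $|\dot y|^2-y^TKy=\frac{d}{dt}(y\cdot\dot y)$. Integration by parts gives (14). ∎

For SPO1, $\hat K=\lambda h$. For SPO2, $\hat K=hP+\tilde hJ$ with $\tilde h=2Ua/F^2$. In terms of $\eta=1-xF'/F>0$, direct substitution gives

$$
h=(1-\eta)\Bigl(1+\frac{\eta}{1+q}\Bigr),\qquad
3\tilde h=(1-\kappa\eta)\Bigl(1+\frac{\eta}{1+q}\Bigr),\qquad
\kappa=\frac{\gamma-q}{\gamma(1-q)}. \tag{15}
$$

To prove Theorem 2, three things remain for each lattice: the sign of $D$, the sign of $\ell$ at strong nonlinearity, and condition (C). We use Chebyshev's inequality in the following form. The weighted mean of an increasing function cannot decrease when the weight is multiplied by a positive increasing factor.

### 3.2. Graphene-type interactions

**Uniqueness of the transition.** Here $\eta=\gamma x/(1-\gamma x)$ and $\eta_x=\gamma(1+\eta)^2$. Thus $-h_x=\frac23\gamma(1+\eta)^3\ge\frac23\gamma$. For SPO1 this gives $D>0$ at once.

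For SPO2 we have $\kappa=1/5$, and $\eta<1$ in the convex range. Hence

$$
0\le3\tilde h_x=\tfrac2{15}\gamma(1-\eta)(1+\eta)^2\le\tfrac2{15}\cdot\tfrac{32}{27}\gamma<\tfrac{\gamma}{3}.
$$

By (10), the eigenvalues of $J$ solve $k^2(3-k)=2s^2$, so $J\le3$. Also $\int\dot x\,(y\cdot\dot y)\,dt=\frac12\int F|y|^2dt$. Dropping the nonnegative term that contains $P$, we obtain

$$
D\ge\int_0^\tau\Bigl(\frac\gamma3-3\tilde h_x\Bigr)F|y|^2dt>0 .
$$

So $\ell$ has at most one zero in the convex range, and it changes sign there from negative to positive.

**Large amplitudes.** Let $\langle\cdot\rangle$ denote the mean with respect to the probability measure $z\,dz/\sqrt{1-z^2}$ on $(0,1)$. Note that $\langle z\rangle=\pi/4$.

The ratio $\dot x^2/(A^2-x^2)$ is a weighted mean of $F/x$ over $[x,A]$, so it decreases with $x$. Consequently,

$$
x\,y_\beta\,dt=\rho(z)\,\frac{z\,dz}{\sqrt{1-z^2}},\qquad \rho\text{ positive and increasing}. \tag{16}
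$$

Suppose that $K\le p$ for a scalar $p\ge0$, and that $W=F/x-p$ changes sign once on $(0,A)$, from negative to positive. If $\langle W\rangle>0$, then (13) and (16) give

$$
(\beta-1)\int_0^\tau xp\,y_\beta\,dt=\int_0^\tau xWy_\beta\,dt>0,
$$

and hence $\ell>0$. Since $1/\sqrt{1-z^2}$ is strictly increasing, $\int_0^AxW\,dx\ge0$ is sufficient for $\langle W\rangle>0$.

For SPO1 with $A\ge1/2$, take $p=4(1-2x)_+$. Then $W=6x-2$ on $[0,\frac12]$, and $W>0$ afterwards. As $\int_0^{1/2}xW\,dx=0$, we have $\ell>0$.

For SPO2 with $A\ge1/4$, note that $s_N^2\le1/2$. By (10), $K\le15/4$ at $x=0$. For $x\ge1/4$ we have $b\le0$, so $K\le a(P+J)\le3a_+$, because $P+J$ has eigenvalues $0,1,3$. Since $K$ is affine in $x$, we may take $p=15/4-9x$ on $[0,\frac14]$ and $p=3a_+$ afterwards. Then

$$
W=4x-\tfrac34\ \text{ on }[0,\tfrac14],\qquad W=x\ \text{ on }[\tfrac14,\tfrac12],\qquad W=3-5x\ \text{ on }[\tfrac12,\tfrac35).
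$$

If $A\le1/2$, then $W$ is increasing and $\langle W(Az)\rangle\ge\langle W(z/4)\rangle=(\pi-3)/4>0$. If $A\ge1/2$, then $\int_0^AxW\,dx\ge-\frac1{384}+\frac7{192}>0$.

For both orbits, therefore, $\ell>0$ from the end of the convex range up to the separatrix.

**Condition (C).** Let $A\le1/4$. We have $a=1-2x$ and $F'=3-10x$. Choose

$$
R=\frac{3-5A}{1-A}\in\Bigl[\frac73,3\Bigr),\qquad p=\max\Bigl(a,\frac{F'}R\Bigr).
$$

Then $Ra-F'=(3-R)(2z-1)$, and $F'\le3a$ gives $0\le p-a\le(1-R/3)p$.

The matrix $J$ has one negative eigenvalue $-j$, with $3j^2\le2s^2$. Let $\Pi$ be its eigenprojection. Since $-J\le j\Pi$, we have $K\le pK_*$ with

$$
K_*=RP+J+(1-R/3)\,j\,\Pi .
$$

The least eigenvalue $k$ of $RP+J$ lies in $(0,1]$. By (10), $3Rk\ge k(3-k)(R-k)=2(R-1)s^2$, so $k\ge\frac47j^2$. The least eigenvalue of $K_*$ is no smaller. Subtracting it from the trace and maximizing over $j$, the two largest eigenvalues of $K_*$ satisfy

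$$
k_2+k_3\le R+3+\frac7{16}\Bigl(1-\frac R3\Bigr)^2\le R+3+\frac{A}{20(1-A)^2}. \tag{17}
$$

Next, $(Rp-F')/p$ is increasing and $y_\alpha$ is decreasing. By (13) and Chebyshev's inequality,

$$
R-\alpha\le\frac{(3-R)\int_0^1(2z-1)_+dz}{\int_0^1a\,dz}=\frac{A}{2(1-A)^2}. \tag{18}
$$

Likewise $F/(xp)$ is increasing, so (13) and (16) give $\beta\ge\langle F/x\rangle/\langle p\rangle$. Here $\langle F/x\rangle=3-5\pi A/4$ and $\langle a\rangle=1-\pi A/2$, while

$$
\langle p-a\rangle=\frac{2A}{3-5A}\,\langle(1-2z)_+\rangle\le\frac{8A}{7}\Bigl(1-\frac{\sqrt3}4-\frac\pi6\Bigr)<\frac A{20}.
$$

It follows that

$$
\beta-3\ge\frac{(\pi/4-3/20)A}{1-(\pi/2-1/20)A}\ge\frac{0.63A}{1-1.5A}>\frac{0.55A}{(1-A)^2}. \tag{19}
$$

The last inequality is equivalent to $0.08-0.435A+0.63A^2>0$, and this quadratic has negative discriminant.

Together, (17)–(19) give $k_2+k_3<\alpha+\beta$. With Proposition 4, this proves Theorem 2(a). ∎

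### 3.3. Hollomon-type interactions

For SPO2, where $\gamma=(1+2^q)/3<1$, we need the inequality

$$
(1+q)(\gamma-q)>2(1-\gamma),\qquad 0<q<1. \tag{20}
$$

It says that $\chi(q)=(3+q)2^q-3-2q-3q^2$ is positive. We have $\chi(0)=\chi(1)=0$, $\chi'(1)=8\ln2-6<0$ and $\chi(+\infty)=+\infty$. So $\chi$ has a third zero beyond $1$. As $\chi'''>0$, it has no other zero on $[0,\infty)$, and (20) follows.

In particular $\gamma>q$ and $2\gamma>1+q$. The latter is equivalent to $\kappa(1+q)>1$.

**Uniqueness of the transition.** Now $\eta$ decreases with $x$. By (15) and $\kappa(1+q)>1$, both $h$ and $\tilde h$ decrease with $\eta$. Thus $h_x>0$ and $\tilde h_x>0$. The entries of $P$, $J$, $y$ and $\dot y$ are nonnegative, so $D<0$ for both orbits. Hence $\ell$ has at most one zero, and it changes sign there from positive to negative as $A$ grows.

**Small amplitudes.** If $M_1>0$, then $M_0+x^{q-1}M_1>0$ on $(0,A]$ for small $A$, and $\ell>0$ by (12). With Proposition 4(iii), a transition exists.

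Otherwise there is a unit vector $\xi$ with $\xi^TM_1\xi\le0$. It satisfies $\xi^TM_0\xi<0$. This is clear for SPO1, and for SPO2 it follows from

$$
\xi^T(3P+J)\xi\ge\xi^T(3\gamma P+J)\xi\ge3\gamma/q>3 .
$$

Then $Q(x\xi)<0$, so $\ell<0$ at every amplitude.

For SPO1, $M_1>0$ is the first inequality in (5). For SPO2 it says that $k=3\gamma/q$ exceeds the largest eigenvalue of $3\gamma P+J$. Since $k>3$, by (10) this means $k(k-3)(k-3\gamma)>2^{q+1}s_N^2$, which is the second inequality in (5).

**Condition (C).** Take $p=a=1+qx^{q-1}$ and $K_*=3P+J$. This matrix is positive definite with trace $6$, so it suffices to prove $\alpha+\beta\ge6$.

By (13), $\beta$ is a weighted mean of $F/(xa)$. Since $x^{q-1}\ge\varepsilon$ and $\gamma>q$,

$$
\beta-3\ge\frac{3(\gamma-q)\varepsilon}{1+q\varepsilon}.
$$

The other identity in (13) gives

$$
3-\alpha=\frac{3(1-\gamma)\varepsilon\mu}{1+\varepsilon\mu},\qquad
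\mu=\frac{\int_0^1qz^{q-1}y_\alpha\,dz}{\int_0^1y_\alpha\,dz}.
$$

The function $-\dot y_\alpha\ge0$ increases while $\dot x>0$ decreases. So $y_\alpha$ is concave as a function of $z$, and $y_\alpha/(1-z)$ is increasing. Chebyshev's inequality with the weight $1-z$ gives $\mu\le\mu_0:=2/(1+q)$. Using $\mu_0>q$ and (20),

$$
3-\alpha\le\frac{3(1-\gamma)\mu_0\varepsilon}{1+\mu_0\varepsilon}\le\frac{3(\gamma-q)\varepsilon}{1+q\varepsilon}\le\beta-3 .
$$

With Proposition 4, this proves Theorem 2(b). ∎

## 4. Critical Energies for Large $N$

We now prove Theorem 3. All error terms are uniform in $N$.

In the limiting block, $\delta=0$ or $s=0$, we have $K<F/x$. For SPO2 this holds because the eigenvalues of $K$ are then $0$, $3a$ and $F'$, and $\sigma(\gamma-q)>0$. By (12) and continuity, $\ell>0$ at any fixed $\varepsilon$ in the convex range once $N$ is large. The critical value of $\varepsilon$ therefore tends to zero.

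For small $\varepsilon$, conservation of energy gives $\dot z^2=\omega^2(1-z^2)(1+O(\varepsilon))$, uniformly in $z$. Hence

$$
\frac{\int_0^\tau z^{q+1}dt}{\int_0^\tau z^2dt}=\frac{\int_0^{\pi/2}\sin^{q+1}\varphi\,d\varphi}{\int_0^{\pi/2}\sin^2\varphi\,d\varphi}+O(\varepsilon)=m+O(\varepsilon).
$$

Write $y=z\xi+\zeta$, with $\xi$ constant and each component of $\zeta\in X_0$ orthogonal to $z$ in $L^2(0,\tau)$. Since $F/x-\omega^2=O(\varepsilon)$ in $L^1$, the first nonzero eigenvalue of $Q_0$ is $8\omega^2+O(\varepsilon)$. Also $M_0\ge-2$. So $Q(\zeta)$ is bounded below by a fixed positive multiple of $\|\zeta\|_{H^1}^2$.

Neither $Q_0$ nor $M_0$ contributes to the cross term in (12), which is therefore $O(\varepsilon|\xi|\,\|\zeta\|_{H^1})$. It follows that

$$
\min_\zeta Q(z\xi+\zeta)=\Bigl(\int_0^\tau z^2dt\Bigr)\,\xi^T(M_0+\sigma m\varepsilon M_1)\,\xi+O(\varepsilon^2|\xi|^2).
$$

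At the transition, the left side is a nonnegative form with a null vector. Thus the least eigenvalue of $M_0+\sigma m\varepsilon M_1$ is $O(\varepsilon^2)$.

For SPO1, by (11), this reads

$$
m\varepsilon\,|1-q-q\delta|=\delta+O(\varepsilon^2). \tag{21}
$$

For SPO2, evaluate $K$ at the point where $x^{q-1}=m\varepsilon$. Its largest eigenvalue is then $k=F/x+O(\varepsilon^2)$, so

$$
k-3a=3\sigma(\gamma-q)\,m\varepsilon+O(\varepsilon^2),\qquad k-F'=3\sigma\gamma(1-q)\,m\varepsilon+O(\varepsilon^2).
$$

Since $c_2^2=3\gamma(\gamma-q)(1-q)$, equation (10) becomes

$$
9c_2^2(m\varepsilon)^2\bigl(1+O(\varepsilon)\bigr)=4s_N^2 .
$$

In both cases $m\varepsilon=\frac{\pi}{c_nN}(1+O(N^{-1}))$. The energy of SPO$n$ is $\frac n2(N+1)A^2(1+O(\varepsilon))$, and $A^2=\varepsilon^{2/(q-1)}$. This proves (6). For $q=2$ we have $m=8/(3\pi)$ and $c_2^2=5/3$, which gives (7). ∎

## 5. Discussion

The new exponents do not conflict with the individual thresholds computed in [1]. Dropping the remainder in (21) gives the approximation $A^{q-1}\approx\delta/(m|1-q-q\delta|)$. Inserting it into $E=(N+1)V(A)$ gives the following values for SPO1. They are evaluations of this formula and play no part in the proofs.

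| Lattice | $N$ | From (21) | Reported in [1] |
|---|---|---|---|
| Graphene | 5 | 0.209 | 0.21 |
| Graphene | 7 | 0.216 | 0.218 |
| Graphene | 17 | 0.186 | 0.18765 |
| Hollomon, $q=1/3$, $C_0=1.04$ | 7 | 37.6 | 37.5 |

The corrections to the limiting laws decay only as $1/N$. For graphene, the approximation contains the factor $(1+2\delta)^{-2}\approx1-4\pi/N$ in the energy. Corrections of this size can account for the different slopes found over a finite range of $N$.

One conclusion of [1] does change. The graphene-type orbits do not remain stable up to energies near escape when the lattice is long. By Theorems 1 and 3, the ratio $E_N^c/E_N^{\rm esc}$ tends to zero as $1/N$. On the other hand, the near coincidence of the SPO1 and SPO2 thresholds observed there is now explained: their exponents are equal, and for graphene their ratio tends to $6/5$.

Formally setting $q=3$ in the SPO1 law (6) gives $\pi/(3N)$, the leading term found for the quartic chain in [8]. The SPO1 scaling is thus set by the degree of the nonlinearity, whether or not the potential is analytic. The constant $c_2$ vanishes at $q=3$, which is consistent with the different scaling of SPO2 in that chain [5].

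The instability proved here is nonlinear, but the stability is linear. Nonlinear stability on the stable side remains open, as does a proof of the weak chaos observed in [1] just beyond the transition.

## Appendix A. Linear Stability Analysis

Let $p>0$ be even, $2\tau$-periodic and locally integrable. Let $\lambda_1(\theta)\le\lambda_2(\theta)\le\dots$ be the eigenvalues of $\ddot y+\lambda py=0$ with $y(t+2\tau)=e^{i\theta}y(t)$. We use the following standard facts [16, 17].

- As $\theta$ goes from $0$ to $\pi$, $\lambda_1$ increases from $0$ to $\min(\alpha,\beta)$, and $\lambda_2$ decreases to $\max(\alpha,\beta)$. All solutions are bounded when $\lambda$ is interior to either band.
- The trace $\Delta(\lambda)$ of the monodromy matrix is entire of order at most $1/2$, and $\Delta(\lambda_i(\theta))=2\cos\theta$.
- The zeros of $\Delta+2$, with multiplicity, are the $\lambda_i(\pi)$. Those with $i\ge3$ exceed $\lambda_2(0)$.

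**Lemma A1.** *For $0\le\theta<\pi$, we have $\lambda_1(\theta)+\lambda_2(\theta)>\alpha+\beta$.*

*Proof.* Hadamard's factorization gives

$$
\Delta+2=4\Bigl(1-\frac\lambda\alpha\Bigr)\Bigl(1-\frac\lambda\beta\Bigr)\prod_{i\ge3}\Bigl(1-\frac{\lambda}{\lambda_i(\pi)}\Bigr).
$$

The infinite product is positive and strictly decreasing on $[0,\lambda_2(0)]$. The left side takes the same positive value at $\lambda_1(\theta)$ and $\lambda_2(\theta)$. Hence $(\lambda_2-\alpha)(\lambda_2-\beta)>(\lambda_1-\alpha)(\lambda_1-\beta)$. Dividing the difference by $\lambda_2-\lambda_1>0$ gives the claim. ∎

In the next two lemmas, $K(t)$ is real symmetric, even, $2\tau$-periodic and locally integrable. They are index criteria of the kind developed in [11, 12, 13], and we give direct proofs.

**Lemma A2.** *If $Q$ is positive definite on $X_0$ and takes a negative value on $X_\tau$, then $\ddot y+Ky=0$ has a real multiplier greater than one over the period $4\tau$.*

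*Proof.* Let $C,S$ be the matrix solutions with $C(0)=\dot S(0)=I$ and $\dot C(0)=S(0)=0$, evaluated at $t=\tau$. Positivity on $X_0$ shows that $S$ is invertible, and that the symmetric matrix $\dot S^TS$ is positive definite.

The solution with $y(0)=\xi$ and $y(\tau)=0$ minimizes $Q$ for these end values. The minimum is $\xi^TS^{-1}C\xi$, so the symmetric matrix $S^{-1}C$ has a negative eigenvalue. The same is then true of $\dot S^TC=(\dot S^TS)(S^{-1}C)$.

By reversibility, the monodromy matrix over $2\tau$ is

$$
M=\begin{pmatrix}\dot S^T&S^T\\ \dot C^T&C^T\end{pmatrix}\begin{pmatrix}C&S\\ \dot C&\dot S\end{pmatrix},
$$

and $M^{-1}$ is obtained by changing the signs of the off-diagonal blocks. Since $\dot S^TC-S^T\dot C=I$, the matrix $\frac12(M+M^{-1})$ is block diagonal with first block $2\dot S^TC-I$. This block has an eigenvalue below $-1$. Hence so does $M$, and its square has one above $1$. ∎

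**Lemma A3.** *Let $K$ be $3\times3$, with $0<K\le pK_*$ almost everywhere. Suppose that the eigenvalues $k_1\le k_2\le k_3$ of $K_*$ satisfy $k_2+k_3\le\alpha(p)+\beta(p)$. If $Q$ takes negative values on both $X_0$ and $X_\tau$, then all solutions of $\ddot y+Ky=0$ are bounded.*

*Proof.* Let $\Lambda_1(\theta)\le\Lambda_2(\theta)\le\dots$ be the eigenvalues of $-d^2/dt^2-K$ with $y(t+2\tau)=e^{i\theta}y(t)$. They are continuous in $\theta$.

Constant test functions give $\Lambda_3(0)<0$. Next take functions with $Q<0$ in $X_0$ and in $X_\tau$, and extend them to $[-\tau,\tau]$ as an odd and an even function, respectively. Both extensions are antiperiodic, and they are orthogonal for the quadratic form. Thus $\Lambda_2(\pi)<0$.

The negative values of $Q$ also force $k_3>\max(\alpha,\beta)$, so $0<k_2<\min(\alpha,\beta)$. Choose $\theta\in(0,\pi)$ with $\lambda_1(\theta)=k_2$. Lemma A1 gives $\lambda_2(\theta)>k_3$. At a slightly larger $\theta_0<\pi$ we have both $\lambda_1(\theta_0)>k_2$ and $\lambda_2(\theta_0)>k_3$.

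After diagonalizing $K_*$, the form with $pK_*$ in place of $K$ is therefore positive definite on a subspace of codimension one. Since $K\le pK_*$, it follows that $\Lambda_2(\theta_0)>0$.

Hence $\Lambda_2$ and $\Lambda_3$ each vanish in $(0,\theta_0)$, and $\Lambda_2$ vanishes again in $(\theta_0,\pi)$. This gives three independent Floquet solutions with multipliers on the open upper unit semicircle. With their complex conjugates, they form a basis of six bounded solutions. ∎

## References

1. A. Bountis, K. Kaloudis, T. Oikonomou, B. Many Manda and Ch. Skokos, "Stability properties of 1-dimensional Hamiltonian lattices with non-analytic potentials," arXiv:2005.06196 (2020).
2. N. Budinsky and T. Bountis, *Physica D* **8**, 445 (1983).
3. P. Poggi and S. Ruffo, *Physica D* **103**, 251 (1997).
4. K. Yoshimura, *Phys. Rev. E* **70**, 016611 (2004).
5. Ch. Antonopoulos and T. Bountis, *Phys. Rev. E* **73**, 056206 (2006); arXiv:nlin/0605014.
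6. G. M. Chechin, D. S. Ryabov and K. G. Zhukov, *Physica D* **203**, 121 (2005).
7. G. M. Chechin and D. S. Ryabov, *Phys. Rev. E* **85**, 056601 (2012); arXiv:1112.0399.
8. L. Peng, W. Fu, Y. Zhang and H. Zhao, "Instability dynamics of nonlinear normal modes in the Fermi–Pasta–Ulam–Tsingou chains," arXiv:2010.04876.
9. C. Gasparetto and F. Gazzola, "Resonance tongues for the Hill equation with Duffing coefficients and instabilities in a nonlinear beam equation," arXiv:1703.06362.
10. C. Marchionna and S. Panizzi, "On the instability tongues of the Hill equation coupled with a conservative nonlinear oscillator," arXiv:1905.13632.
11. R. Bott, *Comm. Pure Appl. Math.* **9**, 171 (1956).
12. X. Hu, L. Wu and R. Yang, "Morse index theorem of Lagrangian systems and stability of brake orbit," arXiv:1805.02018.
13. A. Portaluri and L. Wu, "Morse index, stability and spectral bounds for periodic orbits in reversible Lagrangian systems," arXiv:2609.24070.
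14. C. Chicone, *J. Differential Equations* **69**, 310 (1987).
15. L. E. Payne and D. H. Sattinger, *Israel J. Math.* **22**, 273 (1975).
16. W. Magnus and S. Winkler, *Hill's Equation* (Interscience, 1966).
17. B. M. Brown, M. S. P. Eastham and K. M. Schmidt, *Periodic Differential Operators* (Birkhäuser, 2013).
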